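\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathrsfs,amsmath,amsthm,amssymb}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\colim}{colim}
\newcommand{\ca}[1]{\mathscr{#1}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Kb}{\mathrm{K}^{\mathrm{b}}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Graded-Tannakian categories via definable subspaces}
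\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"appi proved that a K\"unneth functor $H$ from a rigid
tensor-triangulated category to graded vector spaces factors through a
universal graded-Tannakian category, and he used this to attach a category of
pure motives to every Weil cohomology theory. We give an elementary proof of
these results. The objects of the universal category are the cokernels of the
maps $Hf$, and its morphisms are the linear maps whose graph is the image of
such a map. Kernels, tensor products and duals are inherited from vector
spaces. Neither the construction nor the proof of the universal property uses
sheaves, Day convolution or Serre quotients.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The standard conjecture D implies that pure motives modulo homological
equivalence form an abelian category. Sch\"appi \cite{Sch} constructed an
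abelian category of pure motives which needs no conjecture and which agrees
with Grothendieck's if conjecture D is true. It is derived from a general
theorem on triangulated categories. The purpose of this article is to prove
that theorem, and its application to motives, by linear algebra.

Let $\ca{T}$ be a rigid tensor-triangulated category and let $H$ be a
K\"unneth functor, that is, a homological tensor functor, from $\ca{T}$ to
graded vector spaces. The theorem \cite[Theorems~2.2.4 and~2.3.1]{Sch}
provides a rigid abelian symmetric monoidal category $\ca{M}(H)$, a tensor
functor $[-]\colon\ca{T}\to\ca{M}(H)$ and a faithful exact tensor functor
$\bar H$ with $\bar H[-]\cong H$. It also says that right exact tensor functors
out of $\ca{M}(H)$ correspond to K\"unneth functors on $\ca{T}$ which kill the
same morphisms as $H$.

In \S\ref{section:triangulated} we write $\ca{M}(H)$ down. Call a subspace of
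$HX$ \emph{definable} if it is the image of some $Hf$. The objects are the
quotients $HX/U$ with $U$ definable, and the morphisms are the linear maps with
definable graph. Since morphisms are linear maps, the identities required of a
rigid symmetric monoidal category hold automatically. What has to be shown is
that certain linear maps are morphisms. For this there is a cancellation rule
(Proposition~\ref{prop:cancel}), which comes from the fact that definable
relations can be composed and reversed. This one rule yields kernels, cokernels
and duals. For the universal property, we extend a functor $F$ by sending the
cokernel of $Hr$ to the cokernel of $Fr$. The proof occupies
\S\S\ref{section:underlying}--\ref{section:universal} and quotes no results.
The descriptions of $\Ind\ca{M}(H)$ by sheaves and by comodules, on which the
original proof rests, are deduced from it in \S\ref{section:sheaves}.

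In \S\ref{section:applications} we take for $H$ a Weil cohomology theory over a
field $k$, with coefficients in $K$, and we let $\Mot_H(k)$ be the category of
motives modulo $H$-equivalence. As in \cite{Sch}, passing to bounded complexes
gives a graded-Tannakian category $\ca{M}_H(k)$, and we obtain
\cite[Theorem~3.2.1]{Sch} (the precise form is Theorem~\ref{thm:motives}).

\begin{thm*}[Sch\"appi]
The functor $H$ factors as a tensor functor
$[-]\colon\Mot_H(k)\to\ca{M}_H(k)$ followed by a graded fiber functor $\bar H$.
Moreover:
\begin{enumerate}
\item[(i)] Conjecture D for $H$ implies that $[-]$ is an equivalence.
\item[(ii)] Every Weil cohomology theory which becomes isomorphic to $H$ over a
common extension of the coefficient fields extends to a graded fiber functor on
$\ca{M}_H(k)$.
\item[(iii)] For classical $H$ in characteristic zero, $\ca{M}_H(k)$ admits a
faithful exact strong monoidal functor to Andr\'e's category of motives,
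compatible with the realizations.
\end{enumerate}
\end{thm*}

The other constructions of such tensor categories known to us start from a
larger abelian category, extend the tensor product to it, and then descend it
to a localization. Sch\"appi uses Day convolution of presheaves and Day's
reflection theorem. Balmer, Krause and Stevenson \cite[\S2]{BKS} divide the
Freyd envelope of a triangulated category by a Serre tensor ideal.
Barbieri-Viale, Huber and Prest \cite[\S\S1 and~3]{BHP} and Barbieri-Viale and
Kahn \cite{BK} take Serre quotients of Freyd's universal abelian categories.
Coulembier \cite{Cou} works with sheaves and recovers $\ca{M}_H(k)$ as a local
abelian envelope. These theories apply more widely than ours. In the present
situation the larger category, its tensor product and the descent can all be
omitted.

The ingredients have the following origins. Definable quotients and maps with
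definable graph come from categorical logic and the model theory of modules
(compare also the exact completions of \cite{CV}). Their use for motives is due
to Caramello, in her work with Barbieri-Viale and Lafforgue \cite{BCL}; see also
\cite{BP}. That work is the closest precursor of \S\ref{section:underlying}. It
leaves tensor structures aside. That images of single morphisms suffice to
describe definable subgroups in a triangulated category was observed by
Garkusha and Prest \cite{GP}. Our covers are the $H$-epimorphisms of
Pstr\k{a}gowski \cite{Pst}, which are also central in \cite{Sch}. The automatic
exactness in Theorem~\ref{thm:universal} is proved by an argument going back to
Deligne \cite[2.10]{Del}. Our contribution is to show that the tensor product,
the duals and the monoidal universal property can be read off directly from the
definable model.

\section{The universal category of a K\"unneth functor}
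\label{section:triangulated}

\subsection{The abelian category}\label{section:underlying}

Fix a field $K$ and an abelian group $A$. Let $\ca{V}$ be the category of
$A$-graded $K$-vector spaces, with the usual tensor product and a symmetry given
by signs, for instance the Koszul symmetry attached to a homomorphism
$\varepsilon\colon A\to\{\pm1\}$. The choice of signs plays no role. Subspaces
are graded and linear maps have degree zero.

All tensor products are additive in each variable. A \emph{tensor functor} is an
additive symmetric strong monoidal functor, and a morphism of tensor functors is
a monoidal natural transformation. \emph{Rigid} means that every object $X$ has
a dual $X^\vee$, with maps $\ev\colon X^\vee\otimes X\to\U$ and
$\coev\colon\U\to X\otimes X^\vee$ satisfying the triangle identities.

\begin{dfn}
A \emph{K\"unneth functor} is a homological tensor functor from a triangulated
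to an abelian symmetric monoidal category. A \emph{graded fiber functor} is a
faithful exact tensor functor from a rigid abelian symmetric monoidal category
to graded vector spaces over a field. A category which has one is
\emph{graded-Tannakian}.
\end{dfn}

For the rest of \S\ref{section:triangulated}, $\ca{T}$ is a small triangulated
category with a rigid symmetric monoidal structure and $H\colon\ca{T}\to\ca{V}$
is a K\"unneth functor. We need no compatibility between $\otimes$ and the
triangles. We identify $H(X\oplus Y)$ with $HX\oplus HY$, $H(X\otimes Y)$ with
$HX\otimes HY$, and $H\U$ with $K$. Each $HX$ has a dual and is therefore finite
dimensional. A \emph{fiber} of $f$ is a morphism $n$ which precedes $f$ in a
distinguished triangle. Thus $fn=0$ and $\im Hn=\ker Hf$.

\begin{dfn}
A subspace of $HX$ is \emph{definable} if it equals $\im Hf$ for some morphism
$f$ with target $X$. A \emph{definable relation} is a definable subspace of
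$H(X\oplus Y)$. A morphism $e$ of $\ca{T}$ is a \emph{cover} if $He$ is
surjective.
\end{dfn}

Given $a\colon Z\to X$ and $p\colon P\to X$, let $(e,z)\colon W\to Z\oplus P$ be
a fiber of $(\,a\;\;{-p}\,)\colon Z\oplus P\to X$. We call $(e,z)$ a \emph{weak
pullback} of $a$ and $p$. It satisfies
\begin{equation}\label{eqn:pullback}
ae=pz,\qquad \im H(e,z)=\{(u,v)\in HZ\oplus HP \mid Ha(u)=Hp(v)\}.
\end{equation}
In particular $\im He=(Ha)^{-1}(\im Hp)$, so $e$ is a cover whenever
$\im Ha\subseteq\im Hp$.

\begin{prop}\label{prop:definable}
Definable subspaces are stable under finite sums and under images and preimages
along the maps $Hf$. Definable relations are stable under reversal and
composition.
\end{prop}

\begin{proof}
Sums, images and reversal are clear, and preimages were just computed. By
\eqref{eqn:pullback}, the relation $\im H(a,b)$ followed by the relation
$\im H(a',b')$ is $\im H(ae,b'z)$, where $(e,z)$ is a weak pullback of $b$
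and~$a'$.
\end{proof}

\begin{dfn}\label{dfn:m}
An object of $\ca{M}(H)$ is a pair $M=(X,U)$ with $X\in\ca{T}$ and
$U\subseteq HX$ definable. Put $\bar HM=HX/U$, and denote all the projections
$HX\to\bar HM$ by $\pi$. A \emph{morphism} from $M=(X,U)$ to $N=(Y,V)$ is a
linear map $\varphi\colon\bar HM\to\bar HN$ whose graph
\[
\Gamma_\varphi=\{(x,y)\in HX\oplus HY\mid \varphi\pi x=\pi y\}
\]
is definable.
\end{dfn}

We say that a span $(a,b)\colon Z\to X\oplus Y$ \emph{lies over} a linear map
$\varphi$ if $\im H(a,b)\subseteq\Gamma_\varphi$, that is, if
$\varphi\circ\pi\circ Ha=\pi\circ Hb$. It \emph{presents} $\varphi$ if in
addition $a$ is a cover.

\begin{prop}\label{prop:cancel}
Let $\varphi\colon\bar HM\to\bar HN$ and $\psi\colon\bar HN\to\bar HL$ be
linear maps.
\begin{enumerate}
\item[(i)] The map $\varphi$ is a morphism if and only if some span presents
it. In particular, if $\varphi$ is induced by $Hf$ for some $f\colon X\to Y$,
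then it is a morphism.
\item[(ii)] If $\varphi$ and $\psi$ are morphisms, so is $\psi\varphi$.
\item[(iii)] \textup{(Cancellation.)} Let $\psi\varphi$ be a morphism. If $\psi$
is an injective morphism, then $\varphi$ is a morphism. If $\varphi$ is a
surjective morphism, then $\psi$ is a morphism.
\end{enumerate}
\end{prop}

\begin{proof}
If $\Gamma_\varphi=\im H(a,b)$, then $a$ is a cover, since $\Gamma_\varphi$
projects onto $HX$. Conversely, if $(a,b)$ presents $\varphi$, then
$\Gamma_\varphi=\im H(a,b)+(0\oplus V)$ is definable. A map induced by $Hf$ is
presented by $(1,f)$. Parts (ii) and (iii) follow from
Proposition~\ref{prop:definable} and the identities of relations
\[
\Gamma_{\psi\varphi}=\Gamma_\psi\circ\Gamma_\varphi,\qquad
\Gamma_\varphi=\Gamma_\psi^{-1}\circ\Gamma_{\psi\varphi},\qquad
\Gamma_\psi=\Gamma_{\psi\varphi}\circ\Gamma_\varphi^{-1}.
\]
The first always holds, the second holds for injective $\psi$, and the third for
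surjective~$\varphi$.
\end{proof}

So $\ca{M}(H)$ is a category, $\bar H$ is a faithful functor, and $[X]=(X,0)$,
$[f]=Hf$ define a functor $[-]\colon\ca{T}\to\ca{M}(H)$ with $\bar H[-]=H$. Each
projection $\pi$ is a morphism $[X]\to(X,U)$.

\begin{prop}\label{prop:abelian}
The category $\ca{M}(H)$ is abelian and $\bar H$ is exact.
\end{prop}

\begin{proof}
Let $M=(X,U)$ and $N=(Y,V)$, and put $M\oplus N=(X\oplus Y,U\oplus V)$. Zero
maps, $-1$, inclusions, projections, diagonals and codiagonals are induced from
$\ca{T}$, and a direct sum of morphisms is presented by the direct sum of
presentations. Hence sums and differences of morphisms are morphisms, and
$\ca{M}(H)$ is additive.

Let $\varphi\colon M\to N$ have graph $\im H(e,c)$. Then
$\im Hc=\pi^{-1}(\im\varphi)$, so
\begin{equation}\label{eqn:cokernel}
N\longrightarrow(Y,\im Hc)
\end{equation}
is a surjective morphism with kernel $\im\varphi$. The subspace
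$\pi^{-1}(\ker\varphi)$ is the preimage of $\Gamma_\varphi$ under
$HX\to HX\oplus HY$, so it equals $\im Hj$ for some $j\colon Z\to X$. Then $j$
induces an injective morphism $(Z,(Hj)^{-1}U)\to M$ with image $\ker\varphi$. By
cancellation, these two morphisms are a cokernel and a kernel of $\varphi$ in
$\ca{M}(H)$.

Thus kernels and cokernels exist and $\bar H$ preserves them. The canonical
morphism from the coimage of $\varphi$ to its image is therefore bijective, and
its inverse is a morphism by cancellation.
\end{proof}

\subsection{Tensor products and duals}

For $M=(X,\im Hr)$ and $N=(Y,\im Hs)$, the kernel of $\pi\otimes\pi$ is the
definable subspace $\im H(r\otimes1)+\im H(1\otimes s)$ of $H(X\otimes Y)$. We
put
\[
M\otimes N=\bigl(X\otimes Y,\ \ker(\pi\otimes\pi)\bigr)
\]
and identify $\bar H(M\otimes N)$ with $\bar HM\otimes\bar HN$.

\begin{thm}\label{thm:m}
With this tensor product, $\ca{M}(H)$ is a graded-Tannakian category and $\bar H$
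is a graded fiber functor. The functor $[-]$ is a K\"unneth functor, and
$\bar H[-]=H$ as tensor functors. Every object of $\ca{M}(H)$ is the cokernel of
some $[r]$, so the objects $[X]$ generate. The unit object is simple.
\end{thm}

\begin{proof}
If $(a,b)$ presents $\varphi$ and $(a',b')$ presents $\varphi'$, then
$(a\otimes a',b\otimes b')$ presents the linear map $\varphi\otimes\varphi'$,
which is thus a morphism. Take $[\U]$ as unit. Since $H$ is a tensor functor,
the associativity, unit and symmetry isomorphisms of the spaces $\bar HM$, and
their inverses, are induced by those of $\ca{T}$. So they are morphisms. They
are natural and coherent because they are so in $\ca{V}$. Hence $\ca{M}(H)$ is
symmetric monoidal, and $[-]$ and $\bar H$ are tensor functors with
composite~$H$.

The object $M=(X,\im Hr)$ is the cokernel of $[r]$. Let
$\iota\colon M'\to[X^\vee]$ be the kernel of $[r^\vee]$. The space $H(X^\vee)$
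is dual to $HX$ and $H(r^\vee)$ is the transpose of $Hr$, so $\bar HM'$ is the
annihilator of $\im Hr$. In other words, $\bar HM'$ is dual to $\bar HM$ in
$\ca{V}$, and $\iota$ is the transpose of $\pi$. The linear maps $\ev$ and
$\coev$ of this duality therefore satisfy
\[
\ev\circ(1\otimes\pi)=[\ev_X]\circ(\iota\otimes1),\qquad
(1\otimes\iota)\circ\coev=(\pi\otimes1)\circ[\coev_X].
\]
The right hand sides are morphisms, $1\otimes\pi$ is a surjective morphism and
$1\otimes\iota$ is an injective morphism. By cancellation, $\ev$ and $\coev$ are
morphisms. They satisfy the triangle identities, so $M'$ is a dual of $M$.

Finally, the faithful exact functor $\bar H$ reflects exactness. So $[-]$ is
homological because $H$ is, and $[\U]$ is simple because $K$ is.
\end{proof}

\subsection{The universal property}\label{section:universal}

We first describe all right exact functors on $\ca{M}(H)$.

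\begin{dfn}
An additive functor $F$ from $\ca{T}$ to an abelian category is a \emph{cosheaf}
if $Fe$ is a cokernel of $Fn$ whenever $e$ is a cover with fiber $n$. It has the
\emph{same strength} as $H$ if $Ff=0$ is equivalent to $Hf=0$ for all
morphisms~$f$.
\end{dfn}

The functor $[-]$ is a cosheaf because $H$ is one. Hence $G[-]$ is a cosheaf for
every right exact functor $G$.

\begin{prop}\label{prop:extension}
For every abelian category $\ca{B}$, the functor $G\mapsto G[-]$ is an
equivalence from right exact functors $\ca{M}(H)\to\ca{B}$ to cosheaves
$\ca{T}\to\ca{B}$. If $\ca{B}$ is symmetric monoidal with right exact tensor
product, it is also an equivalence from right exact tensor functors to tensor
functors which are cosheaves.
\end{prop}

\begin{proof}
\emph{Objects and morphisms.} Let $F$ be a cosheaf. For morphisms $a$ and $p$
with a common target,
\begin{equation}\label{eqn:transfer}
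\im Ha\subseteq\im Hp\quad\Longrightarrow\quad\im Fa\subseteq\im Fp.
\end{equation}
Indeed, a weak pullback gives $ae=pz$ with $e$ a cover, and $Fe$ is an
epimorphism. For $M=(X,\im Hr)$ we may therefore put $GM=FX/\im Fr$. Denote all
the projections $FX\to GM$ by $q$.

Let $\varphi\colon M\to N=(Y,\im Hs)$ be a morphism. We claim that there is a
unique $G\varphi\colon GM\to GN$ such that
\begin{equation}\label{eqn:G}
G\varphi\circ q\circ Fa=q\circ Fb
\quad\text{for every span $(a,b)$ lying over $\varphi$.}
\end{equation}
Write $\Gamma_\varphi=\im H(e,c)$. Then $e$ is a cover, which gives uniqueness.
Let $n$ be a fiber of $e$. The span $(en,cn)=(0,cn)$ lies over $\varphi$, so
$\im H(cn)\subseteq\im Hs$, and $q\circ F(cn)=0$ by \eqref{eqn:transfer}. As
$Fe$ is a cokernel of $Fn$, we have $q\circ Fc=g\circ Fe$ for some
$g\colon FX\to GN$. Thus $(\,g\;\;{-q}\,)\colon FX\oplus FY\to GN$ vanishes on
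$\im F(e,c)$. By \eqref{eqn:transfer} it vanishes on $\im F(a,b)$ for every span
$(a,b)$ lying over $\varphi$, that is, $g\circ Fa=q\circ Fb$. Applied to
$(r,0)$, this shows that $g$ factors through $GM$. The claim follows.

\emph{Functoriality and right exactness.} Let $(a,b)$ and $(a',b')$ present
composable morphisms $\varphi$ and $\psi$. A weak pullback gives $be'=a'z$ with
$e'$ a cover, and then $(ae',b'z)$ presents $\psi\varphi$. By \eqref{eqn:G},
both $G\psi\circ G\varphi$ and $G(\psi\varphi)$ give $q\circ F(b'z)$ when
composed with the epimorphism $q\circ F(ae')$, so they are equal. Also by
\eqref{eqn:G}, $G$ sends a morphism induced by $Hf$ to the morphism induced by
$Ff$. Hence $G$ is a functor with $G[-]=F$, and it preserves finite direct sums,
so it is additive. It sends the cokernel \eqref{eqn:cokernel} of $\varphi$ to
$GN\to FY/\im Fc$. This is a cokernel of $q\circ Fc=G\varphi\circ q\circ Fe$,
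hence of $G\varphi$. So $G$ is right exact.

\emph{Tensor structure.} Suppose that $F$ is a tensor functor, with structure
isomorphisms $\mu\colon FX\otimes FY\to F(X\otimes Y)$. Since the tensor product
of $\ca{B}$ is right exact, $q\otimes q\colon FX\otimes FY\to GM\otimes GN$ is
the quotient by the images of $Fr\otimes1$ and $1\otimes Fs$. So $\mu$ descends
to an isomorphism $\bar\mu\colon GM\otimes GN\to G(M\otimes N)$. Let $(a,b)$ and
$(a',b')$ present $\varphi$ and $\varphi'$. By \eqref{eqn:G}, both
$G(\varphi\otimes\varphi')\circ\bar\mu$ and
$\bar\mu\circ(G\varphi\otimes G\varphi')$ give $q\circ F(b\otimes b')\circ\mu$
when composed with the epimorphism $(q\circ Fa)\otimes(q\circ Fa')$. So $\bar\mu$
is natural. As unit isomorphism we take that of $F$. Composed with tensor
products of the epimorphisms $q$, the coherence identities for $G$ reduce to
those for $F$. Hence $G$ is a tensor functor extending $F$.

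\emph{Natural transformations.} Now let $G$ and $G'$ be any right exact functors
and let $\alpha\colon G[-]\to G'[-]$ be natural. Since $\pi\colon[X]\to M$ is a
cokernel of $[r]$, there is a unique $\alpha_M\colon GM\to G'M$ with
$\alpha_M\circ G\pi=G'\pi\circ\alpha_X$. If $(a,b)\colon Z\to X\oplus Y$
presents $\varphi\colon M\to N$, then $\varphi\pi[a]=\pi[b]$. So
$\alpha_N\circ G\varphi$ and $G'\varphi\circ\alpha_M$ both give
$G'(\pi[b])\circ\alpha_Z$ when composed with the epimorphism $G(\pi[a])$. Thus
$\alpha$ has a unique natural extension. If $G$ and $G'$ are tensor functors and
$\alpha$ is monoidal, then so is the extension, as one sees by composing with
the epimorphisms $G\pi\otimes G\pi$.
\end{proof}

\begin{thm}\label{thm:universal}
Let $\ca{B}$ be a nonzero abelian symmetric monoidal category with right exact
tensor product. Every right exact tensor functor $G\colon\ca{M}(H)\to\ca{B}$ is
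exact and faithful, and $G\mapsto G[-]$ is an equivalence from the category of
these functors to the category of K\"unneth functors $\ca{T}\to\ca{B}$ of the
same strength as $H$.
\end{thm}

\begin{proof}
Let $0\to L\to M\to N\to0$ be exact. Then $N^\vee\to M^\vee\to L^\vee\to0$ is
exact, since it is so in $\ca{V}$. For $B\in\ca{B}$, apply the right exact
functor $B\otimes G(-)$ and then $\Hom(-,\U)$. Since $G$ preserves duals, the
result is the exact sequence
\[
0\to\Hom(B,GL)\to\Hom(B,GM)\to\Hom(B,GN).
\]
So $G$ is exact. If $M\neq0$, then $\ev\colon M^\vee\otimes M\to[\U]$ is
surjective, so $G(M^\vee)\otimes GM$ maps onto the nonzero unit of $\ca{B}$.
Hence $GM\ne0$, and $G$ is faithful. It follows that $G[-]$ is a K\"unneth
functor of the same strength as $H$.

By Proposition~\ref{prop:extension}, it remains to see that a homological
functor $F$ of the same strength as $H$ is a cosheaf. Let
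$W\xrightarrow{n}Z\xrightarrow{e}X\xrightarrow{c}W[1]$ be a distinguished
triangle in which $e$ is a cover. Then $Hc=0$, so $Fc=0$, and
$FW\to FZ\to FX\to0$ is exact.
\end{proof}

\begin{rmk}
The hypothesis $\ca{B}\neq0$ is implicit in \cite[Theorem~2.3.1]{Sch}, since the
functor from $\ca{M}(H)$ to the zero category is not faithful.
\end{rmk}

\subsection{Sheaves and comodules}\label{section:sheaves}

We now identify $\ca{M}(H)$ with the category of the same name in \cite{Sch} and
derive the remaining assertions of \cite[Theorem~2.2.4]{Sch}. This subsection is
not used in the proofs of \S\ref{section:applications}. It relies on three
standard facts.
\begin{enumerate}
\item[(a)] For a small abelian category $\ca{M}$, the category $\Ind\ca{M}$ is
the Grothendieck category of left exact functors $\ca{M}^\op\to\Ab$. Its
finitely presentable objects are those of $\ca{M}$, and exact functors
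$\ca{M}\to\ca{V}$ extend to exact cocontinuous functors on it
\cite[Chapter~6 and \S8.6]{KS}. Exact tensor products and tensor functors extend
by filtered colimits.
\item[(b)] The cocontinuous extension to $[\ca{T}^\op,\Ab]$ of a tensor functor
from $\ca{T}$ to a cocomplete closed additive category is a tensor functor for
Day convolution \cite[Theorem~5.1]{IK}.
\item[(c)] A faithful exact left adjoint between abelian categories is comonadic
(Beck's theorem, \cite[VI.7]{ML}).
\end{enumerate}

In \cite{Sch}, an additive sieve $S\subseteq\ca{T}(-,X)$ is covering if
$S\otimes_{\ca{T}}H\to HX$ is bijective, and $\Sh_H(\ca{T})$ is the category of
additive sheaves. It carries the essentially unique closed symmetric monoidal
structure for which sheafification is a tensor functor. As in \cite{Sch}, we
view a \emph{graded $K$-$K$ Hopf algebroid} as a cocontinuous symmetric monoidal
comonad $C$ on $\ca{V}$ which is Hopf, meaning that the canonical maps
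$CV\otimes CW\to C(CV\otimes W)$ are invertible.

\begin{cor}\label{cor:sheaves}
The functor $P\mapsto\Hom([-],P)$ is an equivalence
$\Ind\ca{M}(H)\simeq\Sh_H(\ca{T})$ of closed symmetric monoidal categories. It
identifies $\ca{M}(H)$ with the finitely presentable sheaves and $[X]$ with the
sheaf associated to $\ca{T}(-,X)$. Moreover, $\Ind\ca{M}(H)$ is equivalent to
the category of comodules of a graded $K$-$K$ Hopf algebroid.
\end{cor}

\begin{proof}
The map $S\otimes_{\ca{T}}H\to HX$ is always injective. Indeed, since $\ca{T}$
has direct sums, every element has the form $f\otimes z$. If $Hf(z)=0$, then
$z=Hn(w)$ for a fiber $n$ of $f$, and $f\otimes z=fn\otimes w=0$. As $HX$ is
finite dimensional, the map is surjective exactly if $S$ contains a cover. So an
additive presheaf $Q$ is a sheaf if and only if each cover $e\colon Z\to X$
identifies $QX$ with the elements of $QZ$ killed by all $Qf$ with $ef=0$. These
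$f$ are the morphisms which factor through the fiber of $e$. A sheaf is thus the
same as a cosheaf with values in $\Ab^\op$.

The equivalence now follows from (a) and Proposition~\ref{prop:extension} with
$\ca{B}=\Ab^\op$. Under it, sheafification corresponds to the left adjoint of
$P\mapsto\Hom([-],P)$, which is the cocontinuous extension of $[-]$. This is a
tensor functor by (b), so the equivalence is symmetric monoidal.

The last claim is the usual Tannakian argument, as in \cite{Sch}. Extend $\bar H$
to an exact cocontinuous tensor functor $\omega\colon\Ind\ca{M}(H)\to\ca{V}$. If
$\omega$ kills a filtered colimit $\colim M_i$, then each finite dimensional
space $\bar HM_i$ maps to zero in some $\bar HM_j$, so the colimit is zero.
Hence $\omega$ is faithful. Its right adjoint $\rho V=\Hom(\bar H-,V)$ preserves
filtered colimits, again by finite dimensionality, and is exact because exact
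sequences in $\ca{V}$ split. By (c), $\Ind\ca{M}(H)$ is the category of comodules
of the cocontinuous symmetric monoidal comonad $C=\omega\rho$. The canonical map
$P\otimes\rho W\to\rho(\omega P\otimes W)$ is invertible for $P\in\ca{M}(H)$,
where both sides represent $\Hom(\omega(P^\vee\otimes-),W)$. By passing to
filtered colimits it is invertible for all $P$. Taking $P=\rho V$ and applying
$\omega$ shows that $C$ is Hopf.
\end{proof}

\section{Applications to pure motives}\label{section:applications}

\subsection{The Tannakian factorization of a tensor functor}

From now on $\ca{V}=\ca{V}_K$ is the category of $\mathbb{Z}$-graded $K$-vector
spaces with the Koszul symmetry. Let $\ca{A}$ be a small rigid additive
symmetric monoidal category and let $H\colon\ca{A}\to\ca{V}$ be a tensor
functor. The bounded homotopy category $\Kb(\ca{A})$ is triangulated and rigid,
and it contains $\ca{A}$ as the full subcategory of complexes concentrated in
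degree zero.

Let $\ca{B}$ be an abelian symmetric monoidal category with exact tensor
product. Write $\gr\ca{B}$ for the category of finitely supported
$\mathbb{Z}$-graded objects with the Koszul symmetry, and regard $\ca{B}$ as its
part of degree zero. A tensor functor $F\colon\ca{A}\to\ca{B}$ gives a functor
$F_*\colon\Kb(\ca{A})\to\gr\ca{B}$, which sends a complex $Z$ to the cohomology
of $FZ$. By the K\"unneth formula for complexes, $F_*$ is a K\"unneth functor.
In particular \S\ref{section:triangulated} applies to $H_*$, whose values are
bigraded vector spaces.

\begin{dfn}[{\cite[\S3.1]{Sch}}]
Let $\ca{M}_H$ be the strictly full subcategory of $\ca{M}(H_*)$ generated by
the objects $[X]$, $X\in\ca{A}$, under finite direct sums, kernels, cokernels,
tensor products and duals.
\end{dfn}

Let $G\colon\ca{M}(H_*)\to\gr\ca{B}$ be an exact tensor functor with
$G[-]\cong F_*$. Then $G$ maps $\ca{M}_H$ into $\ca{B}$, since these operations
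preserve the property of being concentrated in degree zero. In particular the
graded fiber functor $\overline{H_*}$ restricts to a graded fiber functor
$\bar H\colon\ca{M}_H\to\ca{V}$. So $\ca{M}_H$ is graded-Tannakian, and
$\bar H[-]\cong H$ as tensor functors on $\ca{A}$.

\begin{thm}\label{thm:factorization}
Let $F\colon\ca{A}\to\ca{B}$ be a tensor functor, with $\ca{B}$ as above.
\begin{enumerate}
\item[(i)] Suppose that $\Phi F\cong\Psi H$ for faithful exact functors
$\Phi\colon\ca{B}\to\ca{C}$ and $\Psi\colon\ca{V}\to\ca{C}$ to an abelian
category. Then there is a faithful exact tensor functor
$\bar F\colon\ca{M}_H\to\ca{B}$ with $\bar F[-]\cong F$ as tensor functors.
\item[(ii)] If $\Phi\colon\ca{B}\to\ca{V}$ is a faithful exact tensor functor
and $\Phi F\cong H$ as tensor functors, then also $\Phi\bar F\cong\bar H$ as
tensor functors.
\item[(iii)] If $H$ is faithful and $\ca{A}$ is abelian semi-simple, then
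$[-]\colon\ca{A}\to\ca{M}_H$ is an equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
In (i), exactness of $\Phi$ and $\Psi$ gives
$\gr(\Phi)F_*\cong\gr(\Psi)H_*$. By faithfulness, $F_*$ has the same strength as
$H_*$, and in particular $\ca{B}\neq0$. Theorem~\ref{thm:universal} extends $F_*$
to a faithful exact tensor functor $G\colon\ca{M}(H_*)\to\gr\ca{B}$. Let $\bar F$
be its restriction to $\ca{M}_H$. In (ii), the exact tensor functors
$\gr(\Phi)G$ and $\overline{H_*}$ both extend $H_*$, so they are isomorphic by
the same theorem.

In (iii), every additive functor on $\ca{A}$ is exact, and $[-]$ is faithful on
$\ca{A}$ because $H$ is. To see that it is full, let $X,Y\in\ca{A}$ and let
$(a,b)\colon Z\to X\oplus Y$ present a morphism $\varphi\colon[X]\to[Y]$. Let
$C\in\ca{A}$ be the kernel of the differential $Z^0\to Z^1$, and let
$i\colon C\to Z$ be the inclusion. Then $HC$ is the space of $0$-cocycles of
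$HZ$, so $H(ai)$ is surjective. As $H$ is faithful, $ai\colon C\to X$ is an
epimorphism of $\ca{A}$, so it has a section $s$. Therefore
$\varphi=\varphi\circ[ais]=[bis]$. The essential image of the fully faithful
exact tensor functor $[-]$ is closed under the operations which define
$\ca{M}_H$, so it is all of $\ca{M}_H$.
\end{proof}

\subsection{The motives of a Weil cohomology theory}

Let $H$ be a Weil cohomology theory for smooth projective varieties over a field
$k$, with coefficients in a field $K$ of characteristic zero. The category
$\Mot_H(k)$ of pure motives modulo $H$-equivalence is rigid, and $H$ is a
faithful tensor functor from it to $\ca{V}_K$. Let $\ca{M}_H(k)$ be the category
$\ca{M}_H$ for $\ca{A}=\Mot_H(k)$.

We use the same two geometric results as \cite{Sch}. By Jannsen
\cite[Theorem~1]{Jan}, motives modulo numerical equivalence form a semi-simple
abelian category. For $k$ of characteristic zero and $H$ classical (de Rham,
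$\ell$-adic, or Betti for $k\subseteq\mathbb{C}$), Andr\'e \cite[\S4]{And}
constructs from motivated cycles a rigid abelian category
$\ca{M}_k^{\mathrm{tw}}$ and tensor functors
\[
\Mot_H(k)\xrightarrow{\ h\ }\ca{M}_k^{\mathrm{tw}}
\xrightarrow{\ \ca{H}\ }\ca{V}_K
\]
with $\ca{H}$ faithful and exact and $\ca{H}h\cong H$ as tensor functors. His
Tannakian category $\ca{M}_k$ is the same monoidal category with the symmetry
changed by signs.

\begin{thm}\label{thm:motives}
The category $\ca{M}_H(k)$ is graded-Tannakian, with a graded fiber functor
$\bar H$ such that $\bar H[-]\cong H$. Moreover:
\begin{enumerate}
\item[(i)] If $H$-equivalence agrees with numerical equivalence (conjecture D),
then $[-]\colon\Mot_H(k)\to\ca{M}_H(k)$ is an equivalence.
\item[(ii)] Let $H'$ be a Weil cohomology theory with coefficients in $K'$, and
suppose that $K''\otimes_KH\cong K''\otimes_{K'}H'$ as functors on $\Mot_H(k)$,
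for some common extension $K''$ of $K$ and $K'$. Then there is a graded fiber
functor $\bar H'\colon\ca{M}_H(k)\to\ca{V}_{K'}$ with $\bar H'[-]\cong H'$ as
tensor functors.
\item[(iii)] Let $k$ have characteristic zero and let $H$ be classical. There is
a faithful exact strong monoidal functor $\ca{M}_H(k)\to\ca{M}_k$ whose
composite with $\ca{H}$ is monoidally isomorphic to $\bar H$. It is symmetric as
a functor to $\ca{M}_k^{\mathrm{tw}}$.
\end{enumerate}
\end{thm}

\begin{proof}
The first sentence was proved above. Under conjecture D, the category $\Mot_H(k)$
is abelian semi-simple by Jannsen's theorem, so (i) follows from
Theorem~\ref{thm:factorization}(iii). For (ii), apply
Theorem~\ref{thm:factorization}(i) to $F=H'$, with $\Phi$ and $\Psi$ the two
extensions of scalars to $K''$. For (iii), note that the tensor product of
$\ca{M}_k^{\mathrm{tw}}$ is exact by rigidity. Parts (i) and (ii) of
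Theorem~\ref{thm:factorization}, with $F=h$, $\Phi=\ca{H}$ and $\Psi$ the
identity, give a faithful exact tensor functor
$\bar h\colon\ca{M}_H(k)\to\ca{M}_k^{\mathrm{tw}}$ with
$\ca{H}\bar h\cong\bar H$. Compose it with the monoidal identity functor
$\ca{M}_k^{\mathrm{tw}}\to\ca{M}_k$.
\end{proof}

\begin{rmk}
The morphisms $[X]\to[Y]$ for $X,Y\in\Mot_H(k)$ are described in \cite{Sch} by
homological cycles, which involve colimits over small diagrams of complexes.
Definition~\ref{dfn:m} gives a finite description. A linear map $HX\to HY$ is a
morphism of $\ca{M}_H(k)$ if and only if its graph is $Hf(\ker Hd)$ for some
morphisms of motives $f\colon Z^0\to X\oplus Y$ and $d\colon Z^0\to Z^1$. Indeed,
the image in cohomology of a chain map $Z\to X\oplus Y$ has this form, and every
$f$ is a chain map on the two-term complex given by $d$.
\end{rmk}

\end{document}
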